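# Phylogenetic MCMC can mix exponentially slowly on data from a single tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov chains for Bayesian phylogenetics are known to mix exponentially slowly when the data come from a mixture of trees, so that the model is wrong. Štefankovič and Vigoda asked whether the chains based on NNI, SPR and TBR moves can all be slow when the data come from a single tree. We show that they can, for DNA data with one reversible rate matrix on all edges. The result holds for any fixed number of rearrangements per step, and whether the rate matrix is known or estimated. It follows from a universality theorem: every nonempty set of binary trees is the restriction, to a subset of the taxa, of a superlevel set of the expected log-likelihood of a correctly specified model.

## 1. Introduction

Bayesian phylogenetics samples trees by Markov chains that make local rearrangements. The standard moves, in increasing generality, are nearest-neighbour interchange (NNI), subtree prune and regraft (SPR), and tree bisection and reconnection (TBR). We study how the mixing time depends on the sequence length $N$.

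**Previous results.**

- Mossel and Vigoda [8] proved mixing time $e^{\Omega(N)}$ for all three moves when the data come from a mixture of two five-leaf trees. Štefankovič and Vigoda [12] obtained slow mixing from a mixture of two sets of branch lengths on one topology. In both cases the fitted model is misspecified. Ronquist et al. [9] argued, in response to the first example, that correcting the model would remove the problem.
- For data from a single tree on $n$ leaves, Štefankovič and Vigoda [13] proved that an SPR chain mixes in $O(n)$ steps if the branches are very short and of comparable length and $N$ is large. They closed by asking whether some single generating tree makes the NNI, SPR and TBR chains all slow.
- For parsimony on compatible characters, SPR has no spurious local optimum [14].
- Rigorous work on likelihood landscapes such as [4, 5, 6] concerns branch lengths on a fixed topology. Separated peaks in tree space have been observed on real data [15], where the model need not hold.

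To our knowledge the question in [13] has remained open. We answer it affirmatively.

**Method.** We use the idea that Woodard and Rosenthal [16] developed for motif discovery. By Bayesian asymptotics in the style of Berk [2], a valley in the expected log-likelihood becomes an exponential bottleneck, and the bottleneck can be located in a projection of the state space. A related reduction appears in [8]. In both papers the valley comes from misspecification. Our task is to create one when the model is correct, and our projection is restriction to a subset of the taxa.

When leaves are far apart, the Kullback–Leibler divergence behaves like a weighted sum of squared errors in the pairwise distances. We choose pendant lengths and numbers of leaves so that only prescribed pairs carry appreciable weight. The likelihood then enforces a prescribed list of quartets and little else. This imitates, with complete data, the "terraces" caused by missing data [10].

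## 2. Results

Trees are unrooted and leaf-labelled, and $T|V$ is the tree induced on a set $V$ of leaves.

A *process* $M$ on an alphabet of size $q\ge2$ consists of an irreducible rate matrix $Q$, reversible with respect to a distribution $\pi$, and a law for a site rate $\xi\ge0$. It is *homogeneous* if $\xi\equiv1$. Given a tree $T$ with branch lengths $\mathbf t\ge0$, draw $\xi$, draw the state of one vertex from $\pi$, and apply $e^{\xi t_eQ}$ along each edge $e$. Let $P_{T,\mathbf t,M}$ be the law of the leaf states $\sigma=(\sigma_u)$. We use the Hellinger metric $H$, which satisfies
$$H(P,P')^2=\sum_\sigma\big(\sqrt{P(\sigma)}-\sqrt{P'(\sigma)}\big)^2\le \mathrm{KL}(P\|P').$$

The true process $M^*$ may come from any of three families.

- **(A) The F81 model.** Fix any $q\ge2$, for example $q=4$. The process is homogeneous, with $Q(a,b)=\pi(b)$ for $a\ne b$ and $\pi=(p,\dots,p,1-(q-1)p)$.
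- **(B) The symmetric model.** The process is homogeneous, with $Q(a,b)=1/q$ for $a\neq b$.
- **(C) Gamma rates.** Fix any irreducible reversible $Q$, for example Jukes–Cantor. The rate $\xi$ is gamma distributed with mean 1 and shape $\alpha$.

"For all sufficiently extreme $M^*$" means for all sufficiently small $p$ in (A), large $q$ in (B), or large $\alpha$ in (C). Family (A) with $q=4$ lies in the setting of [13]. Family (B) also satisfies the equal-exit-rate assumption of [8].

The data are $N$ independent samples from $P^*=P_{T^*,\mathbf t^*,M^*}$. The *target* $\mu$ may be either of the following.

1. The posterior on triples $(T,\mathbf t,M)$ with $T$ binary, or its marginal on $T$. The prior is fixed. For every $T$, every $\mathbf t>0$ and every neighbourhood of $P_{T,\mathbf t,M^*}$, it must give positive mass to the triples with topology $T$ whose law lies in that neighbourhood.
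2. The distribution on binary trees proportional to the likelihood maximised over $\mathbf t$ and over a fixed family of processes containing $M^*$, as in [13].

Thus the process may be known or estimated. A chain is *$r$-local* if each step changes the topology by at most $r$ TBR moves. It may change all other parameters arbitrarily, and it need not be reversible. The mixing time is the time to reach total variation distance $1/4$ from the worst starting state.

**Theorem 1 (slow mixing).** Fix $r\ge1$, $k\ge2$ and one of the families (A)–(C). For all sufficiently extreme $M^*$ and then all sufficiently large $n$, there are a binary tree $T^*$ on $n$ leaves, a nonempty open set of positive branch lengths $\mathbf t^*$, and disjoint sets of topologies $\mathcal A_1\ni T^*,\mathcal A_2,\dots,\mathcal A_k$ with the following property.

For each such $\mathbf t^*$ and each target there is $c>0$ such that, for large $N$, with probability at least $1-e^{-cN}$ over the data, every $r$-local chain with stationary law $\mu$ satisfies
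$$\Pr\nolimits_{\mu(\cdot\mid\mathcal A_j)}(\text{the chain leaves }\mathcal A_j\text{ within }s\text{ steps})\le s\,e^{-cN}\qquad(1\le j\le k,\ s\geq1).$$
In particular, its mixing time is at least $e^{cN}/4$.

**Theorem 2 (universality).** Let $\mathcal S=\{\tau_1,\dots,\tau_k\}$ be any nonempty set of binary trees on a leaf set $V$ with $|V|\ge4$, and fix one of the families (A)–(C). For all sufficiently extreme $M^*$ and then all sufficiently large $n$, there are a binary tree $T^*$ on $n$ leaves including $V$, with $T^*|V=\tau_1$, a nonempty open set of positive branch lengths $\mathbf t^*$, and $D>0$ such that:

1. For each $j$, some binary $T_j$ with $T_j|V=\tau_j$ and some $\mathbf t_j>0$ satisfy $\mathrm{KL}(P^*\|P_{T_j,\mathbf t_j,M^*})<D$.
2. If $T$ is binary and $T|V\notin\mathcal S$, then $H(P^*,P_{T,\mathbf t,M})^2>4D$ for all $\mathbf t$ and all processes $M$ on the same alphabet.

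The expected log-likelihood of a law $P$ is a constant minus $\mathrm{KL}(P^*\|P)$. Hence one of its superlevel sets restricts on $V$ to exactly $\mathcal S$.

**Scope.** These are worst-case results. The examples have many leaves, long pendant branches and some very short internal ones, and we do not optimise $c$. We do not analyse uniformly random starting trees. The question restricted to the homogeneous symmetric models with two or four states (CFN and Jukes–Cantor) remains open.

## 3. Theorem 2 implies Theorem 1

There are $(2|V|-5)!!$ binary trees on $V$, and each has $O(|V|^3)$ TBR neighbours. For large $V$ we can therefore choose $\tau_1,\dots,\tau_k$ at pairwise TBR distance greater than $r$. Apply Theorem 2 and put
$$\mathcal A_j=\{T:T|V=\tau_j\},\qquad \mathcal B=\{T:T|V\notin\mathcal S\}.$$
Restriction does not increase TBR distance [1]. So an $r$-local step that leaves $\mathcal A_j$ lands in $\mathcal B$.

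Let $\hat P$ be the empirical law of the data. The likelihood of a law $P$ is proportional to $\exp(-N\,\mathrm{KL}(\hat P\|P))$. Each $P_{T_j,\mathbf t_j,M^*}$ has full support. By continuity and the triangle inequality for $H$, there is $\varepsilon>0$ such that $\|\hat P-P^*\|_1<\varepsilon$ implies both of the following:

- $\mathrm{KL}(\hat P\|P)\le D$ whenever $\|P-P_{T_j,\mathbf t_j,M^*}\|_1<\varepsilon$ for some $j$;
- $\mathrm{KL}(\hat P\|P_{T,\mathbf t,M})\ge3D$ whenever $T\in\mathcal B$.

By Hoeffding's inequality, $\|\hat P-P^*\|_1<\varepsilon$ with probability $1-e^{-\Omega(N)}$. On this event, integrating or maximising the likelihood gives
$$\mu(\mathcal B)/\mu(\mathcal A_j)\le Ce^{-2DN}.\tag{1}$$

If the chain starts from $\mu(\cdot\mid\mathcal A_j)$, its law at every time is at most $\mu/\mu(\mathcal A_j)$. A union bound over visits to $\mathcal B$ gives the escape estimate. Some $j$ has $\mu(\mathcal A_j)\le1/2$, which gives the mixing bound. ∎

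**Three consequences.**

*The traps are wrong answers.* Suppose $M^*$ is known. The law of two leaves then determines their distance continuously, and distances close to the true ones force $T=T^*$. So the laws with $T\ne T^*$ are bounded away from $P^*$. The argument for (1) shows that $\mu(T\ne T^*)$ is exponentially small. The posterior concentrates on the truth while the chain stays in $\mathcal A_2$.

*Hill climbing fails with infinite data.* By Theorem 2, for $j\geq2$ no sequence of $r$-local steps with nondecreasing expected log-likelihood leads from $(T_j,\mathbf t_j,M^*)$ to $T^*$.

*A fixed temperature ladder does not help.* Consider Metropolis-coupled MCMC with targets $\mu_1,\dots,\mu_L$, obtained by raising the likelihood to fixed positive powers, using $r$-local moves and swaps. Start it from the product law conditioned on $\mathcal A_j^L$. The first exit lands in $(\mathcal A_j\cup\mathcal B)^L\setminus\mathcal A_j^L$. The mass of this set relative to $\mathcal A_j^L$ is $\prod_i(1+\mu_i(\mathcal B)/\mu_i(\mathcal A_j))-1=e^{-\Omega(N)}$, so the same escape estimate holds.

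The rest of the paper proves Theorem 2.

## 4. Encoding a set of trees by quartets

A tree *displays* the quartet $uv|xy$ if the paths $[u,v]$ and $[x,y]$ are disjoint. The *projection* of a point onto a subtree is the nearest point of that subtree. We use three standard facts [11].

- A binary tree is determined by its quartets.
- A tree displays $uv|xy$ if and only if, on the path from $u$ to $y$, the projection of $v$ strictly precedes that of $x$.
- With nonnegative branch lengths, $d(u,v)+d(x,y)<d(u,y)+d(x,v)$ implies that $uv|xy$ is displayed.

Regard each $\tau_j$ as a metric tree with unit edges. Put $\Pi=\tau_1\times\dots\times\tau_k$ and embed $V$ diagonally. Call a quartet $uv|xy$ of distinct points of $\Pi$ *unanimous* if the arcs $[u_j,v_j]$ and $[x_j,y_j]$ are disjoint for every $j$. The shortest arc joining them is the quartet's $j$th *bridge*.

**Proposition 3.** There are a finite set $W$ with $V\subset W\subset\Pi$ and a set $\mathcal Q$ of unanimous quartets on $W$, covering $W$, such that:

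- (a) all bridges of all quartets in $\mathcal Q$ have the same length;
- (b) every binary tree $T$ on $W$ that displays $\mathcal Q$ has $T|V\in\mathcal S$.

Definability statements like (b) belong to the theory of phylogeny constraint problems [3]. We need the metric property (a) as well, and we give a direct proof. Step 3 is the ultrafilter proof of Arrow's theorem [7].

*Proof.* Steps 1–4 construct a finite $W_0\supset V$ such that every binary tree $T$ on $W_0$ displaying all unanimous quartets of $W_0$ has $T|V\in\mathcal S$. Step 5 equalises the bridges.

**Step 1: the points.** For each $a\in V$ choose a finite set $Z_a\subset\Pi$. In every coordinate its points are to be distinct and to lie on the pendant edge of $a$, at distance in $(0,1/3)$ from $a$. Each coordinate orders $Z_a$ and so defines a caterpillar tree on $Z_a$. Choose $Z_a$ so that these $k$ caterpillars are distinct.

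Do the following for each ordered pair $a\ne c$ in $V$. Identify the arc from $a$ to $c$ in each $\tau_j$ with $[0,1]$, obtaining a cube $[0,1]^k\subset\Pi$. For $s\in\{\pm1\}^k$ let $o_s$ be the corner with coordinates $(1+s_j)/2$. Write $u<_sv$ if $s_j(v_j-u_j)>0$ for all $j$, and write $u<v$ when $s=(1,\dots,1)$.

Choose a finite subset $U$ of the open cube, with distinct values in each coordinate, that contains:

- $Z_a\cup Z_c$;
- for every $k$-tuple of linear orders on three symbols, three points whose coordinates realise those orders;
- for each $b\in V\setminus\{a,c\}$, two points $b^\pm$ with $b^-<\bar b<b^+$, where $\bar b$ is the coordinatewise projection of $b$ onto the cube, and $b^\pm_j$ is within distance $1/3$ of $\bar b_j$ in $\tau_j$.

For each $s$, also choose points $x_s<_sx'_s$ and $y_s<_sy'_s$ of the open cube such that $x_s,x_s'<u<y_s,y_s'$ for all $u\in U$.

Let $W_0$ consist of all these points and all corners, over all pairs $(a,c)$. For points of an open cube,
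$$u<_sv\quad\Longrightarrow\quad o_{-s}u\,|\,v\,o_s\ \text{ is unanimous}.\tag{2}$$
In particular, the unanimous quartets of $W_0$ cover $W_0$. Let $T$ display all of them.

**Step 2: the order of two points depends only on their coordinate orders.** Fix $(a,c)$. Let $\Gamma_s$ be the path in $T$ from $o_{-s}$ to $o_s$. Let $\Gamma$ be the path from $a$ to $c$, ordered in that direction, and let $f$ be projection onto $\Gamma$. By (2), if $u<_sv$, then the projection of $u$ onto $\Gamma_s$ strictly precedes that of $v$.

The set $J_s=f(\Gamma_s)$ equals $\Gamma\cap\Gamma_s$ if the paths meet, and is a single point otherwise. All leaves $u$ with $f(u)<\min J_s$ have the same projection onto $\Gamma_s$, because their paths to $\Gamma_s$ pass through $\min J_s$. Hence one of $x_s,x'_s$ has $f\ge\min J_s$. Likewise, one of $y_s,y_s'$ has $f\le\max J_s$. Therefore
$$\min J_s<f(u)<\max J_s\qquad(u\in U).$$
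So the paths overlap in a segment, and each $u\in U$ has the same projection onto both.

Call $S=\{j:s_j=1\}$ *winning* if $\Gamma_s$ traverses this segment in the same direction as $\Gamma$. We have shown that $f$ is injective on $U$ and that, for distinct $u,v\in U$,
$$f(u)<f(v)\iff\{j:u_j<v_j\}\text{ is winning}.$$

**Step 3: one coordinate decides.** The full set is winning, and exactly one of any set and its complement is winning. Suppose $S$ and $S'$ are winning. Choose $u,v,w\in U$ with
$$\{j:u_j<v_j\}=S,\qquad \{j:v_j<w_j\}=S',\qquad \{j:u_j<w_j\}=S\cap S'.$$
These requirements define a linear order in each coordinate, so such points exist. Then $f(u)<f(v)<f(w)$, so $S\cap S'$ is winning.

The intersection of all winning sets is thus winning, and so contains some index $j$. The winning sets are exactly those containing $j$. Hence $f$ orders $U$ by coordinate $j=j(a,c)$.

**Step 4: that coordinate determines $T|V$.** The tree $T|Z_a$ is the caterpillar given by coordinate $j(a,c)$, so $j(a,c)$ is determined by $a$ alone. By the same argument it is determined by $c$ alone. It is therefore a constant $j$.

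Suppose $\tau_j$ displays $ab|ec$, and work in the cube of $(a,c)$. Then $b^+_j<e^-_j$, and the quartets $ab|b^+c$ and $ae^-|ec$ are unanimous. So
$$f(b)<f(b^+)<f(e^-)<f(e),$$
and $T$ displays $ab|ec$. Thus $T|V=\tau_j$.

**Step 5: equal bridges.** Choose $\delta>0$ smaller than the length of every bridge of every unanimous quartet of $W_0$. For each such quartet $uv|xy$, add two points $z^-,z^+\in\Pi$. Their $j$th coordinates lie in the interior of the $j$th bridge, at distance $\delta$ from each other, with $z^-_j$ nearer to $[u_j,v_j]$. Put into $\mathcal Q$ the four quartets
$$wz^-|z^+w',\qquad w\in\{u,v\},\ w'\in\{x,y\}.$$
They are unanimous, and all their bridges have length $\delta$.

In a tree displaying these four quartets, the projections of $u$ and $v$ onto the path from $z^-$ to $z^+$ precede those of $x$ and $y$. So the tree displays $uv|xy$. Let $W$ be $W_0$ together with the added points. ∎

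## 5. Making the likelihood enforce the quartets

Rescale the $\tau_j$ so that all bridges of $\mathcal Q$ have length 1. Let $\Delta\ge1$ be the largest diameter of the rescaled trees. Number the quartets of $\mathcal Q$ by $\ell=1,\dots,m$.

### 5.1 The construction

The parameters are a number $0<\eta\le1/(10\Delta)$, positive integers $n_\ell^\pm$, and lengths $t_\ell^\pm>0$. We build trees $S_1,\dots,S_k$ on a common leaf set. The tree $S_j$ is defined as follows.

1. Its *core* is $\tau_j$ with all lengths multiplied by $\eta$.
2. For each $w\in W$, join a new vertex, the *hub* of $w$, to the core point $w_j$ by an edge of length 1.
3. Let quartet $\ell$ be $w^1w^2|w^3w^4$. To the hub of each $w^i$ attach the centre of a star $B_{\ell,i}$, called a *bush*. The attaching edge has length $1-\eta s$, where $s$ is the distance in $\tau_j$ from $w^i_j$ to the quartet's $j$th bridge. For $i=1,3$ the bush has $n_\ell^+$ leaves on edges of length $t_\ell^+$. For $i=2,4$ it has $n_\ell^-$ leaves on edges of length $t_\ell^-$.
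4. For each bush $B_{\ell,i}$ add one *marker* leaf. Attach it to the core at the end of the $j$th bridge that lies on $[w^1_j,w^2_j]$. Its edge is longer by 1 than the edges of the bush.

The leaves created for quartet $\ell$, including markers, form *class* $\ell$. For a leaf $u$ of a bush, or for the bush's marker, let $t_u$ be the edge length of that bush. Let $G_w$ be the set of bush leaves attached to the hub of $w$. Identify each $v\in V$ with one leaf of $G_v$. Then $S_j|V=\tau_j$.

Let $n$ be the number of leaves and $P_j$ the leaf law of $S_j$ under $M^*$. Write distances in $S_j$ as
$$d_j(u,v)=t_u+t_v+g_j(u,v).$$
Then
$$0\le g_j\le5,\qquad |g_j-g_1|\le3\Delta\eta,\qquad g_j(u,v)=g_1(u,v)\ \text{ if }u,v\text{ are in the same class}.\tag{3}$$
For the last claim, observe that a bush leaf $u$ is at distance exactly $t_u+2$ from its end of the bridge, and that the bridge has length $\eta$. In particular, $g_j=0$ within a bush, $g_j=4$ between the two bushes on one side of a quartet, and $g_j=4+\eta$ between bushes on opposite sides. The markers sit at an end of the bridge, so their distances within the class are also independent of $j$.

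### 5.2 A lower bound for every competing process

Fix a nonnegative function $\omega$ on the alphabet and a constant $\omega_0$. Set
$$Y_{uv}=\omega(\sigma_u)\mathbf 1\{\sigma_u=\sigma_v\}-\omega_0,\qquad K=\max|Y_{uv}|.$$
Under any process, the mean of $Y_{uv}$ is a nonincreasing convex function of the distance $d(u,v)$. Indeed, by reversibility, $e^{tQ}(a,a)$ is a nonnegative combination of functions $e^{-\lambda t}$ with $\lambda\ge0$.

Let $\psi$ be this function for $M^*$, and define
$$\gamma=|\psi'(2\max_ut_u+5)|,\qquad \gamma_\ell=|\psi'(t_\ell^++t_\ell^-+5)|,\qquad G=\min_\ell n_\ell^+n_\ell^-\gamma_\ell^2 .$$
Let $E_\ell=(B_{\ell,1}\cup B_{\ell,3})\times(B_{\ell,2}\cup B_{\ell,4})$, a set of pairs of leaves. Choose $\Lambda,\Lambda'>0$ so that, for all $\ell$, all real coefficients $\theta_{uv}$ and all pairs of distinct leaves,
$$\mathbb E_{P_1}\Big(\sum_{(u,v)\in E_\ell}\theta_{uv}Y_{uv}\Big)^2\le\Lambda\sum\theta_{uv}^2,\qquad \mathbb E_{P_1}Y_{uv}^2\le\Lambda'.$$

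**Lemma 4.** Put $h^2=G\eta^2/(20\Lambda)$, and suppose
$$Knh\le\sqrt\Lambda,\qquad 2\sqrt{\Lambda'}\,h+Kh^2<\gamma/4.\tag{4}$$
If $T$ is binary and $H(P_1,P_{T,\mathbf t,M})\le h$ for some $\mathbf t$ and $M$, then $T|V\in\mathcal S$.

*Proof.* Write $P=P_{T,\mathbf t,M}$, let $d$ be distance in $(T,\mathbf t)$, and put $e_{uv}=\mathbb E_PY_{uv}-\mathbb E_{P_1}Y_{uv}$. The identity
$$P-P_1=2\sqrt{P_1}(\sqrt P-\sqrt{P_1})+(\sqrt P-\sqrt{P_1})^2$$
and Cauchy–Schwarz give, for any statistic $Z$,
$$|\mathbb E_PZ-\mathbb E_{P_1}Z|\le2h\,(\mathbb E_{P_1}Z^2)^{1/2}+h^2\|Z\|_\infty .$$
Apply this to $Y_{uv}$, and to $\sum_{E_\ell}\theta_{uv}Y_{uv}$ for unit vectors $\theta$. The latter statistic is bounded by $Kn$. Using (4), we obtain
$$|e_{uv}|<\gamma/4,\qquad \sum_{E_\ell}e_{uv}^2\le9\Lambda h^2<G\eta^2/2.\tag{5}$$

*Each $G_w$ behaves as one taxon.* Take distinct $u,u'\in G_w$, a bush leaf $v\notin G_w$, and the marker $z$ of the bush of $u$. Then $t_z=t_u$, and
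$$g_1(u,u')\le2,\qquad g_1(z,u')\ge2.9,\qquad g_1(z,v)\le3.1,\qquad g_1(u,v)\ge3.8 .$$
So $Y_{uu'}-Y_{zu'}$ and $Y_{zv}-Y_{uv}$ both have mean at least $\gamma/2$ under $P_1$. By (5), both have positive mean under $P$. Monotonicity gives $d(u,u')<d(z,u')$ and $d(z,v)<d(u,v)$. Hence $T$ displays $uu'|zv$.

This holds for every $v$, so the path $[u,u']$ avoids the subtree spanned by the bush leaves outside $G_w$. Thus $u$ and $u'$ have the same projection onto that subtree. It follows that the tree $T_W$ obtained by choosing one leaf from each $G_w$ does not depend on the choices.

*The tree $T_W$ displays $\mathcal Q$.* Suppose it fails to display quartet $\ell$. For any leaves $u_i\in B_{\ell,i}$, the tree $T$ then fails to display $u_1u_2|u_3u_4$. Therefore
$$d(u_1,u_2)\ge d(u_1,u_4)\quad\text{or}\quad d(u_3,u_4)\ge d(u_3,u_2).$$
In the first case $Y_{u_1u_2}-Y_{u_1u_4}$ has mean at most 0 under $P$, and mean at least $\gamma_\ell\eta$ under $P_1$. So $e_{u_1u_4}-e_{u_1u_2}\ge\gamma_\ell\eta$. The second case is symmetric. In both cases,
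$$e_{u_1u_2}^2+e_{u_1u_4}^2+e_{u_3u_2}^2+e_{u_3u_4}^2\ge\gamma_\ell^2\eta^2/2 .$$
Averaging over the four leaves gives $\sum_{E_\ell}e_{uv}^2\ge n_\ell^+n_\ell^-\gamma_\ell^2\eta^2/2$, which contradicts (5).

Proposition 3 now gives $T|V=T_W|V\in\mathcal S$. ∎

## 6. Choosing the parameters

**Lemma 5.** In each of the families (A)–(C), for all sufficiently extreme $M^*$, the parameters can be chosen so that (4) holds and $\mathrm{KL}(P_1\|P_j)<h^2/5$ for all $j$.

By (3), only pairs in different classes have distances that depend on $j$. We make those pairs carry little information.

We use $\mathrm{KL}(P\|P')=\sum_\sigma\Phi(P(\sigma),P'(\sigma))$, where $\Phi(x,y)=x\log(x/y)-x+y$. For $x,y\in(0,1]$,
$$0\le\Phi(x,y)\le\min\big\{(x-y)^2/y,\ \ x\log(1/y)+y\big\}.\tag{6}$$

### 6.1 Families (A) and (B)

In (A), call the $q-1$ states of frequency $p$ *rare*. In (B), put $p=1/q$ and call all states rare. Let $\kappa$ be $p^2$ times the number of rare states. Thus $\kappa=(q-1)p^2$ in (A) and $\kappa=p$ in (B).

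Let $Y_{uv}$ indicate that $u$ and $v$ have the same rare state. Then $K=1$ and
$$\psi(d)=\kappa\big(1+(1-p)e^{-d}/p\big).$$
For an integer $R\ge2$, set
$$t_\ell^\pm=\tfrac12\log(1/p)\mp2\ell\log R,\qquad n_\ell^\pm=R^{3(m\mp\ell)}.$$
We choose $R$ first, then $\eta$, and finally $p$. The lengths are positive for small $p$.

A leaf with $t_u=t_\ell^\pm$ has *level* $\pm\ell$. There are at most $4R^{3(m-i)}$ leaves of level $i$. For leaves of levels $i$ and $i'$, define
$$\rho^j_{uv}=e^{-d_j(u,v)}/p=R^{2(i+i')}e^{-g_j(u,v)}.$$
Neither this number nor $n$ depends on $p$.

**Claim.** For fixed $R$ and $\eta$, as $p\to0$,
$$\mathbb E_{P_1}Y_{uv}Y_{u'v'}=o(\kappa)\quad\text{if }\{u,v\}\ne\{u',v'\},\tag{7}$$
$$\mathrm{KL}(P_1\|P_j)\le\kappa\sum_{\{u,v\}}\frac{(\rho^1_{uv}-\rho^j_{uv})^2}{1+\rho^j_{uv}}+o(\kappa).\tag{8}$$

*Proof.* Given the internal states, each leaf independently copies its neighbour with probability $O(\sqrt p)$, and otherwise draws a fresh state from $\pi$. In particular, every pattern has probability at least $(p/2)^n$ for small $p$. The estimates below hold under every $P_j$.

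*Family (A).* Fix three leaves. With probability $O(p)$ one of their neighbours has a rare state, and then all three leaves are rare with conditional probability $O(p^{3/2})$. Otherwise that conditional probability is $O(p^3)$. So patterns with three or more rare leaves have total probability $O(p^{5/2})$. This proves (7). By (6), these patterns contribute $O(p^{5/2}\log(1/p))$ to the divergence.

For rare states $a,b$, the pattern whose only rare leaves are $\sigma_u=a$ and $\sigma_v=b$ has probability
$$p^2\big(1+\rho^j_{uv}\mathbf 1\{a=b\}+o(1)\big).$$
By (6), these patterns contribute at most the right side of (8).

A pattern with one rare leaf has probability $p+O(p^2)$. The pattern with none has probability $1-n(q-1)p+O(p^2)$. Together they contribute $O(p^3)$.

*Family (B).* Consider the event $Y_{uv}=Y_{u'v'}=1$, which involves three or four leaves.

- Given that at most one of them copies, the event has probability at most $p^2$.
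- Exactly two copy with probability $O(p)$, and the event then has conditional probability at most $p$.
- At least three copy with probability $O(p^{3/2})$.

The event therefore has probability $O(p^{3/2})$, which proves (7).

Each $P_j$ is invariant under permutations of the alphabet. So we may compute the divergence from the partition of the leaves by equality of states, and the number of partitions does not depend on $p$. The partition whose only nonsingleton block is $\{u,v\}$ has probability $p(1+\rho^j_{uv}+o(1))$. These partitions contribute at most the right side of (8). The partition into singletons has probability $1-O(p)$ and contributes $O(p^2)$. All others contribute $O(p^{3/2}\log(1/p))$. This proves the claim. ∎

In the rest of this subsection, $c$ and $C$ denote positive constants depending only on $m$ and $\Delta$.

Consider two levels with sum $s$. If $s=0$, the leaves lie in the same class, and their terms in (8) vanish by (3). Otherwise there are at most $16R^{6m-3s}$ pairs. By (3), each term is at most $C\eta^2\min(R^{2s},R^{4s})$. Their total is at most $C\eta^2R^{6m-|s|}$. Hence
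$$\mathrm{KL}(P_1\|P_j)\le C\kappa\eta^2R^{6m-1}+o(\kappa).\tag{9}$$

For pairs in $E_\ell$ we have $\rho^1_{uv}\le1$, so $\mathbb E_{P_1}Y_{uv}^2\le2\kappa$. By (7), we may take $\Lambda=3\kappa$ for small $p$. We may also take $\Lambda'=\kappa(1+R^{4m})$. Furthermore,
$$\gamma_\ell=\kappa(1-p)e^{-5},\qquad\gamma=\kappa(1-p)e^{-5}R^{-4m},\qquad n_\ell^+n_\ell^-=R^{6m}.$$
Consequently
$$c\,\kappa\eta^2R^{6m}\le h^2\le\kappa\eta^2R^{6m}.$$

Choose $R$ so large that the first term of (9) is below $h^2/10$. After substituting the upper bound on $h$, the factor $\kappa$ cancels from both inequalities in (4). Both therefore hold for a small $\eta$ that does not depend on $p\le1/2$. Finally, take $p$ small enough that $\Lambda=3\kappa$ is valid and the $o(\kappa)$ term in (9) is below $h^2/10$. This proves Lemma 5 for (A) and (B).

### 6.2 Family (C)

Here constants may depend on $Q$, $m$ and $\Delta$, and limits are as $\alpha\to\infty$.

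Rescale time so that the nonzero eigenvalues of $-Q$ are $1=\lambda_1\le\dots\le\lambda_{q-1}$. Let $f_1,\dots,f_{q-1}$ be corresponding orthonormal eigenfunctions in $L^2(\pi)$. Then
$$\frac{e^{tQ}(a,b)}{\pi(b)}-1=\sum_ie^{-\lambda_it}f_i(a)f_i(b),\tag{10}$$
and by Cauchy–Schwarz this has absolute value at most $e^{-t}/\pi_{\min}$.

Take
$$Y_{uv}=\frac{\mathbf 1\{\sigma_u=\sigma_v\}}{\pi(\sigma_u)}-1=\sum_if_i(\sigma_u)f_i(\sigma_v).$$
With $\varphi(d)=\mathbb Ee^{-\xi d}=(1+d/\alpha)^{-\alpha}$, we have $\psi(d)=\sum_i\varphi(\lambda_id)$. Differentiating in $\lambda$ shows that
$$\lambda|\varphi'(\lambda d)|\le|\varphi'(d)|\qquad(\lambda\ge1,\ d\ge1).\tag{11}$$

Fix distinct $x_1,\dots,x_m\in[1,1.01]$ and set
$$t_\ell^\pm=\alpha(x_\ell-\tfrac12),\qquad n_\ell^\pm=\lceil x_\ell^\alpha\rceil,\qquad \eta=1.01^{-2\alpha}.$$
Then $n=O(1.01^\alpha)$, and every pendant edge has length at least $\alpha/2$. Uniformly for $d=t_\ell^++t_{\ell'}^++g$ with $0\le g\le5$,
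$$|\psi'(d)|\asymp|\varphi'(d)|\asymp(x_\ell+x_{\ell'})^{-\alpha}.\tag{12}$$
In particular, $G\asymp4^{-\alpha}$ and $\gamma\ge c\,2.02^{-\alpha}$.

**Expansion at a fixed rate.** Condition on $\xi$. The density of the leaf law of $S_j$ with respect to $\pi^{\otimes n}$ is $\mathbb E\prod_u(1+\zeta_u)$. The expectation is over the internal states, and $\zeta_u$ is expression (10) for the pendant edge of $u$. Thus $\mathbb E\zeta_u=0$ and $|\zeta_u|\le e^{-\xi\alpha/2}/\pi_{\min}$.

For $\xi\ge0.03$ we have $ne^{-\xi\alpha/2}\to0$ uniformly, because $\log1.01<0.015$. In this range, for large $\alpha$, the density lies in $[1/2,2]$. Expanding the product shows that it equals
$$1+\sum_{\{u,v\}}\sum_ie^{-\xi\lambda_id_j(u,v)}f_i(\sigma_u)f_i(\sigma_v)+O\big(n^3e^{-3\xi\alpha/2}\big),\tag{13}$$
uniformly in $\sigma$.

**Slow sites.** Write $P_j=(1-\beta)F_j+\beta L_j$. Here $F_j$ is the law conditioned on $\xi>0.06$, and $L_j$ is the law conditioned on $\xi\le0.06$. The Chernoff bound gives
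$$\beta\le(0.06\,e^{0.94})^\alpha\le0.16^\alpha .$$
For $\alpha\ge2$ the gamma density increases on $[0,0.06]$. So $\xi\ge0.03$ has conditional probability at least $1/2$, and $L_j\ge\pi^{\otimes n}/4$. Hence $\mathrm{KL}(L_1\|L_j)=O(n)$. By joint convexity,
$$\mathrm{KL}(P_1\|P_j)\le\mathrm{KL}(F_1\|F_j)+O(0.17^\alpha).\tag{14}$$

**Condition (4).** The functions $f_i(\sigma_u)f_i(\sigma_v)$, indexed by $i$ and $\{u,v\}$, are orthonormal under $\pi^{\otimes n}$. Also $F_1\le2\pi^{\otimes n}$ and $\beta K^2n^2\to0$. So we may take $\Lambda=\Lambda'=2q$. Then
$$h^2\asymp4^{-\alpha}\eta^2=2.0402^{-2\alpha}\ge0.24^\alpha .$$
Thus $nh\to0$ and $h/\gamma\to0$, and (4) holds for large $\alpha$.

**The divergence.** Since $F_j\ge\pi^{\otimes n}/2$, inequality (6) bounds $\mathrm{KL}(F_1\|F_j)$ by twice the squared $L^2(\pi^{\otimes n})$ distance between the two densities.

Average (13) over $\xi>0.06$. The remainder is $O(n^3\varphi(3\alpha/2))=O(n^3\,2.5^{-\alpha})$, and its square is $O(0.17^\alpha)$.

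The coefficients of $f_i(\sigma_u)f_i(\sigma_v)$ in the two averaged sums differ by at most
$$\frac{|\varphi(\lambda_id_1(u,v))-\varphi(\lambda_id_j(u,v))|}{1-\beta},$$
because the difference of the two exponentials has constant sign in $\xi$. By (3), this vanishes within a class. Between classes $\ell\ne\ell'$ it is $O(\eta(x_\ell+x_{\ell'})^{-\alpha})$, by (3), (11) and (12). There are $O((x_\ell x_{\ell'})^\alpha)$ such pairs. Orthonormality and (14) now give
$$\mathrm{KL}(P_1\|P_j)\le C\,4^{-\alpha}\eta^2\sum_{\ell\ne\ell'}\left(\frac{4x_\ell x_{\ell'}}{(x_\ell+x_{\ell'})^2}\right)^{\alpha}+O(0.17^\alpha).$$
The $x_\ell$ are distinct, so each fraction is less than 1. The right side is therefore $o(h^2)$. This completes the proof of Lemma 5. ∎

## 7. Proof of Theorem 2

Choose the parameters by Lemma 5 and put $D=h^2/5$. Lemmas 4 and 5 give
$$\mathrm{KL}(P_1\|P_j)<D\ \text{ for all }j,\qquad H(P_1,P_{T,\mathbf t,M})^2>5D\ \text{ whenever }T|V\notin\mathcal S.\tag{15}$$

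To reach any larger number of leaves, attach the extra leaves anywhere in each $S_j$ by very long edges. As these lengths tend to infinity, the extra leaves become independent of the rest and of each other, each with law $\pi$. So the first inequality in (15) persists for long enough edges. The second persists because marginalising to the original leaves does not increase $H$, and the marginal of $P_{T,\mathbf t,M}$ is the law of the restricted tree.

Suppress vertices of degree two, and refine each $S_j$ to a binary tree $T_j$ by inserting edges of length zero. This changes neither its law nor its restriction $\tau_j$ to $V$. Put $T^*=T_1$.

The laws $P_j$ have full support and depend continuously on the branch lengths. Replace the lengths of each $T_j$ by nearby positive lengths $\mathbf t_j$. Let $\mathbf t^*$ range over a small open set of positive lengths near those of $S_1$. The first inequality in (15) gives assertion 1 by continuity. The second gives assertion 2 by the triangle inequality for $H$. ∎
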